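\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Discrete Folding in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Folding of the triangular lattice on the $d$-dimensional
face-centred-cubic lattice is studied with a bending rigidity $K\geq0$
and a field $h$. For $d=2$ and $d=3$ this is the 11-vertex and the
96-vertex model, where a first-order folding transition has been
inferred from numerical and approximate calculations. We prove that
such a transition occurs for every sufficiently large finite $d$. In
zero field the sheet passes, with a latent heat, from a crumpled phase
to a completely flat phase at $e^{4K_c}=d-5+3d^{-1/6}+O(1/d)$. In a
field the magnetization is exactly $0$ or $\pm1$, and three
first-order lines meet at a triple point. The proof does not cover
$d=2$ or $d=3$.
\end{abstract}

\section{Introduction}

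A polymer chain forgets its direction over long distances, however
stiff it is. A polymerized membrane, which is a two-dimensional
network of fixed connectivity, behaves differently. Most ways of
bending it also stretch it, and this coupling stabilizes a {\em flat}
phase with ordered normals.\cite{np} A {\em phantom} membrane, one that
may cross itself, is nevertheless crumpled when its bending rigidity is
small.\cite{kkn} A {\em crumpling transition} should separate the two
regimes.

The order of this transition is expected to depend on the dimension
$d$ of the embedding space. The $\epsilon$ expansion of Paczuski,
Kardar and Nelson \cite{pkn} allows a continuous transition only for
$d\geq219$. David and Guitter \cite{dg} treated an unstretchable
membrane by an expansion in $1/d$, and found a continuous transition.

Folding models are lattice versions of the unstretchable membrane.
Bowick, Di Francesco, Golinelli and Guitter \cite{source} asked whether
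the first-order transition seen in planar folding survives an
enlargement of the embedding space. Their transfer matrix calculations
indicate that it does for $d=3$. We know of no published proof of a
first-order transition for these models in any dimension.

This paper gives a proof for all $d$ above a fixed threshold, and
determines the magnetic phase diagram for all non-negative rigidities.
The transition does not weaken as $d$ grows. The entropy released on
flattening is asymptotically $\frac12\ln d$ per triangle.

\section{Folding}

Let $\Delta_L$ be an equilateral piece of the triangular lattice, of
side $L$, containing $L^2$ elementary triangles. A folding assigns a
position ${\bf X}_v$ to each vertex so that every link keeps unit
length. Foldings that differ by a translation are identified.

We use the $d$-dimensional face-centred-cubic (FCC) model proposed in
Section 6.2 of Ref.~\cite{bdgg}. Put $N=d+1$ and let
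${\bf e}_1,\dots,{\bf e}_N$ be an orthonormal basis of ${\bf R}^N$. The
allowed tangent vectors are
\begin{equation}
\label{roots}
{\bf X}_w-{\bf X}_v=({\bf e}_j-{\bf e}_i)/\sqrt2,\qquad i\neq j,
\end{equation}
and they span a space of dimension $d$. The case $d=2$ is planar
folding, and $d=3$ is the octahedral folding of
Refs.~\cite{source,bdgg}.

Let $\theta$ be the angle through which an interior link is folded,
with $\theta=0$ for an unfolded link. The bending energy is
$E=\sum(1-\cos\theta)$. The field couples to the signed area $\cal A$
of the projection of the sheet on the plane $\Pi$ spanned by
${\bf e}_1-{\bf e}_2$ and ${\bf e}_2-{\bf e}_3$, measured in units of
one triangle. For $d=2$ this is the sum of the up and down spins. For
$d=3$ it is a component of the sum of the normals. We define
\begin{equation}
Z_L(K,h)=\sum_{\rm foldings}e^{-KE+h{\cal A}},\qquad
F(K,h)=\lim_{L\to\infty}\frac{\ln Z_L(K,h)}{L^2},
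\end{equation}
with free boundary conditions, and write $f(K)=F(K,0)$. The
magnetization is $M=\partial F/\partial h$, and the folding entropy per
triangle is $\ln q_d=f(0)$.

We always take $K\geq0$. Cutting $\Delta_L$ into copies of $\Delta_n$
then removes both constraints and energy, so the limit exists by
subadditivity. The function $F$ is convex and non-increasing in $K$. It
is even in $h$, by exchange of ${\bf e}_1$ and ${\bf e}_2$. Finally
$F\geq|h|$, since a flat sheet parallel to $\Pi$ has $E=0$ and
${\cal A}=\pm L^2$.

\section{Planar and Three-Dimensional Folding}

Planar folding was introduced by Kantor and Jari\'c.\cite{kj} Di
Francesco and Guitter \cite{dfg1} obtained its entropy from Baxter's
solution of the 3-colouring problem.\cite{bax} They then studied strips
numerically and proposed a {\em two phase hypothesis}, according to
which $M$ takes no value other than $0$ and $\pm1$.\cite{dfg2} Their
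phase diagram has three first-order lines meeting at $h=0$,
$K_c=0.11(1)$.

Three-dimensional folding is a 96-vertex model.\cite{bdgg} The evidence
for a latent heat in Ref.~\cite{source} comes from strips of width at
most 6. The cluster variation approximation gives $K_c\simeq0.185$,
with a jump in $\langle\cos\theta\rangle$ of $1.237$, compared with
$1.047$ in the plane.\cite{cgp} Nishiyama also found a latent heat, at
$K_c=0.195(2)$ by density-matrix renormalization and at $K_c=0.206(2)$
by a modified transfer matrix.\cite{nish} Further transitions occur at
negative rigidity.\cite{bggm} These determinations of the transition
all involve an extrapolation or an uncontrolled approximation.

\section{High-Dimensional Folding}

We shall prove the following. {\em There is a $d_0$ such that, for each
$d\geq d_0$, there is a $K_c>0$ with these three properties.}
\begin{enumerate}
\item[(i)] {\em For $K\geq K_c$ one has $f(K)=0$, while}
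\begin{equation}
\label{latent}
f(K)-f(K')=\bigl(2+O(1/d)\bigr)(K'-K),\qquad 0\leq K<K'\leq K_c .
\end{equation}
{\em The mean bending energy per triangle therefore jumps from
$2+O(1/d)$ to exactly zero at $K_c$.}
\item[(ii)] {\em For all $K\geq0$ and all real $h$,}
\begin{equation}
\label{twophase}
F(K,h)=\max\bigl(f(K),|h|\bigr).
\end{equation}
\item[(iii)] {\em For $0\leq K\leq K_c$,}
\begin{equation}
\label{expansion}
f(K)=\tfrac12\ln\bigl(d-5+3e^{-2K/3}\bigr)-2K+O(d^{-2}).
\end{equation}
{\em In particular}
\begin{equation}
\label{values}
q_d^{\,2}=d-2+O(1/d),\qquad e^{4K_c}=d-5+3d^{-1/6}+O(1/d).
\end{equation}
\end{enumerate}
The constants in these error terms are absolute. So is the constant $C$
used below, whose value may change from line to line. Boundary terms
written $O(L)$ may depend on $d$, $K$ and $h$.

The transition is driven by entropy, as in the Potts model with many
states.\cite{ks,lmmrs} We use a Peierls argument with a stability
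condition of the kind familiar from Pirogov--Sinai theory.\cite{ps,zah}
No general theorem of that theory is assumed. The ingredients special
to folding are the three counting rules of Section \ref{sec:rules} and
the convexity of flat regions.

\subsection{Corner Labels}

Two vectors of the form (\ref{roots}) make an angle of $60^\circ$
exactly when they agree in one, and only one, of the indices $i$ and
$j$. The image of a triangle therefore has its vertices at
\begin{equation}
\label{triangle}
{\bf c}+\tau{\bf e}_i/\sqrt2,\qquad {\bf c}+\tau{\bf e}_j/\sqrt2,\qquad
{\bf c}+\tau{\bf e}_k/\sqrt2 ,
\end{equation}
for a unique point ${\bf c}$, sign $\tau=\pm1$ and triple of distinct
{\em labels} $i,j,k$. We attach the labels to the three corners of the
triangle. For $N=4$ this gives the 48 states of octahedral folding.
Related descriptions of folding by coloured loops appear in
Refs.~\cite{bdgg,df}; the latter uses them for large-$d$ entropy
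estimates on the square-diagonal lattice.

Call an interior link {\em plain} if its two triangles have the same
sign, and {\em twisted} otherwise. The two triangles give the link the
same tangent vector if and only if they obey the {\em matching rule}:
the labels at the two ends are preserved across a plain link and
exchanged across a twisted link. A folding is thus equivalent to the
sign of one triangle, a set of twisted links with an even number at
each interior vertex, and a labelling that obeys the matching rule and
has distinct labels in each triangle.

The two triangles at a link form its {\em rhombus}. The two corners
facing the link are its {\em apexes}. If the link has labels $i,j$ and
an apex has label $k$, the unit vector from the midpoint of the link to
that apex is
$\tau\sqrt{2/3}\,({\bf e}_k-\frac12{\bf e}_i-\frac12{\bf e}_j)$. The
scalar product of the two such vectors is $-\cos\theta$, so
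$1-\cos\theta=1+\frac13\tau\tau'(1+2\delta_{kk'})$. This gives four
kinds of link, with the following energies:
\begin{center}
\begin{tabular}{l|ll}
 & equal apex labels & distinct apex labels\\ \hline
twisted & unfolded, $0$ & obtuse fold, $2/3$\\
plain & complete fold, $2$ & acute fold, $4/3$
\end{tabular}
\end{center}
If $p(v)$ and $o(v)$ count the plain and the obtuse links at $v$, then
\begin{equation}
\label{energy}
E=\sum_v\varepsilon(v)+\tfrac23\,\#\{\text{complete folds}\},\qquad
\varepsilon(v)=\tfrac13\bigl(2p(v)+o(v)\bigr).
\end{equation}

Let $\omega$ be the antisymmetric matrix with
$\omega_{12}=\omega_{23}=\omega_{31}=1/3$, and $\omega_{ij}=0$ if
either index exceeds 3. A triangle with labels $i,j,k$ in
counterclockwise order has projected area
$\omega_{ij}+\omega_{jk}+\omega_{ki}$. The two terms belonging to an
interior link cancel if it is plain and add if it is twisted. Hence
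\begin{equation}
\label{area}
{\cal A}=\sum_{\rm twisted\ links}2\omega_{ij}
+\sum_{\rm boundary\ links}\omega_{ij},
\end{equation}
where the end labels $i,j$ are read counterclockwise in an adjacent
triangle.

\subsection{Clusters and Facets}
\label{sec:clusters}

Join two twisted links when their rhombi have a vertex in common, and
call the connected components {\em clusters}. The vertices of a cluster
are those of its rhombi. A cluster is {\em internal} if it contains no
boundary vertex. A vertex in no cluster is {\em loose}. All the corners
at a loose vertex carry one label, which the matching rule ties to no
other vertex.

An interior vertex is {\em flat} if its six links are unfolded. It is a
{\em defect} if it has a twisted link but is not flat. A {\em pattern}
$\Gamma$ is a family of clusters of some folding, with each twisted
link marked as unfolded or obtuse and the labels forgotten. We write
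\[
\begin{array}{ll}
W\ \text{for its set of vertices},&
\phi\ \text{for its number of flat vertices},\\
B\ \text{for its number of defects},&
b=|W|-\phi .
\end{array}
\]

For internal clusters
\begin{equation}
\label{bB}
B\leq b\leq3B .
\end{equation}
Indeed a vertex of $W$ with six plain links is an apex of a twisted
link. Both ends of that link are defects, and a defect has at most four
plain links.

{\em The links of an internal cluster contribute zero to
(\ref{area}).} To see this, keep that cluster alone, and give every
vertex outside it a new label of its own, greater than $N$. The result
is a folding in a higher dimension whose boundary projects to a single
point of $\Pi$. Its signed area vanishes, and so does the boundary term
in (\ref{area}).

{\em An internal cluster has $B\geq6$, and forces at least six complete
folds with both apexes at vertices of $W$.} Fix one of the six unit
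lattice vectors $u$. Among the ends of the twisted links of the
cluster, let $w$ maximize $u\cdot w$. No link is perpendicular to $u$,
so only the three links that descend from $w$ can be twisted. By parity
exactly two are, say $wx$ and $wy$. The corners at $w$ outside the
angle $xwy$ share one label. The matching rule passes it to the corners
at $x$ and $y$ just inside that angle. These corners cannot belong to
one triangle, so the angle is $120^\circ$. They are then the apexes of
the middle link, from $w$ to $w-u$, which is a complete fold.

The six choices of $u$ give six different arrangements of twisted
links, and so six different defects. The middle links for $u$ and $-u$
could coincide only if the twisted links had total extent 1 along $u$.
But the pair $wx,wy$ found for a neighbouring direction already has
extent $3/2$ along $u$. The six complete folds are therefore distinct.

We next describe the flat regions. Extend ${\bf X}$ linearly over each
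triangle, which gives a map of $\Delta_L$ that increases no distance.
Let ${\bf J}$ be the affine isometric embedding of the plane that
agrees with ${\bf X}$ on a given triangle. If ${\bf X}={\bf J}$ at two
points, the segment between them is fully stretched, so
${\bf X}={\bf J}$ on all of it. The set $\{{\bf X}={\bf J}\}$ is thus
convex. It is the closure of its interior, and it contains every
triangle that meets this interior. It is therefore a {\em convex
lattice polygon}, which we call a {\em facet}.

The unfolded links and the flat vertices are precisely those interior
to facets. If a facet surrounds a flat vertex of $W$, all its vertices
lie in $W$, and those on its boundary are not flat. A vertex belongs to
at most six facets, so these facets have total perimeter at most $6b$.

A path through a facet can be rerouted along its boundary. The non-flat
vertices of a cluster therefore form a connected set. This set and the
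marks on its incident links determine the pattern, since one recovers
the flat vertices by following unfolded links out of the set. Every
flat vertex is within distance $b$ of the set. The number of connected
lattice sets of given size through a given point grows at most
exponentially. Hence {\em at most $C^b$ one-cluster patterns with a
given $b$ contain a given vertex}.

\subsection{Counting Rules}
\label{sec:rules}

Consider a pattern of internal clusters. Group the corners at the
vertices of $W$ into {\em classes}, by identifying corners related by
the matching rule and the two apexes of each unfolded link. The label
is constant on a class. Let $g$ be the number of classes.

Draw the corner of a triangle at $v$ as the segment joining the
midpoints of the two sides that meet at $v$. The matching rule joins
these segments into strands. A strand goes straight through a twisted
link. At a plain link $vw$ one strand turns by $60^\circ$ around $v$,
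and another turns around $w$.

Each class must turn at least six times; this is a lattice form of
Fenchel's bound on the total curvature of a closed curve. We need to
know where the turns can be. Fix a class and a unit lattice vector $u$,
and choose an endpoint $m$ of one of its segments that maximizes
$u\cdot m$. No segment is perpendicular to $u$, so the strand descends
on both sides of $m$. Thus $m$ is the midpoint of a plain link $vw$,
the strand turns around $v$, and $w-v=u$.

Moreover, neither of the two links next to $wv$ at $w$ is unfolded.
Take coordinates with $v=(0,0)$ and $w=(1,0)$. If such a link were
unfolded, the class would contain its other apex, at
$(\frac32,\pm\frac{\sqrt3}2)$. The segment of that corner reaches the
abscissa $\frac54$, whereas $m=(\frac12,0)$.

The oriented link $v\to w$ determines both $u$ and the class. Let
$x(w)$ count the plain links at $w$ that are next to an unfolded link
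at $w$. If $w\in W$, the other end of each such link is in $W$ as well.
Removing these oriented links from those that start in $W$, we find
\begin{equation}
\label{turns}
6g\leq\sum_{v\in W}\bigl(p(v)-x(v)\bigr).
\end{equation}

At a defect, $o+2x\geq2$. If there is no unfolded link, this holds
because at least two links are twisted. Otherwise take a maximal run of
consecutive unfolded links. It is bounded by two distinct folded links,
because five unfolded links would put all six triangles in one facet.
Each of the two is counted by $o$ or by $x$. Since
$\frac23(p-x)=\varepsilon-\frac13(o+2x)$, Eq.~(\ref{turns}) gives the
{\em first counting rule}
\begin{equation}
\label{rule1}
4g\leq\sum_{v\in W}\varepsilon(v)-\tfrac23B .
\end{equation}
We also have $p=0$ at a flat vertex and $p\leq4$ at a defect. This
gives the {\em second counting rule}
\begin{equation}
\label{rule2}
g\leq b-\tfrac13B .
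\end{equation}

One more rule is needed to handle the field. For a given labelling, let
$g'\leq g$ count the classes with label greater than 3. Let $s$ count
the twisted links of the pattern whose two end labels are at most 3.
These links alone contribute to the first sum in (\ref{area}), and they
contribute at most $\frac23s$. Let $s(v)$ count those at $v$, and let
$p'(v)$ count the plain links at $v$ whose label at $v$ exceeds 3. The
turning argument gives $6g'\leq\sum_W p'(v)$.

Clearly $p'(v)+s(v)\leq6$. At a defect the sum is at most 5. If the
defect has a plain link, some corner lies between a plain and a twisted
link, and its label prevents one of the two from being counted. If all
six links are twisted and $s(v)=6$, every triangle at $v$ has labels
$1,2,3$. Apex labels then agree across all six links, and $v$ would be
flat. Since $\sum_W s(v)=2s$, we obtain the {\em third counting rule}
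\begin{equation}
\label{rule3}
g'+\tfrac13s\leq b+\phi-\tfrac16B .
\end{equation}

\subsection{The Crumpled Phase}
\label{sec:crumpled}

A loose vertex has about $N$ choices of label and has $\varepsilon=4$.
Its weight is therefore close to
\begin{equation}
\lambda=Ne^{-4K}.
\end{equation}
We now define a partition function $Y(\Lambda)$, for any finite set
$\Lambda$ of vertices, in which everything outside $\Lambda$ is loose.

A configuration consists of a set of twisted links, even at each
vertex, whose rhombi have all their vertices in $\Lambda$. The corners
at vertices of $\Lambda$ carry labels that obey the matching rule. The
weight is $\exp(-K\sum_\Lambda\varepsilon(v))$ times a {\em pair
factor} for each two corners with equal labels. This factor is $0$ if
the corners are in one triangle, $e^{-2K/3}$ if they are the apexes of
a plain link, and $1$ otherwise. The sum of the weights is
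$Y(\Lambda)$, with $Y(\emptyset)=1$.

Giving new labels to the outside vertices turns a configuration of
nonzero weight into a folding of a large triangle, in a higher
dimension, with internal clusters only. The preceding results therefore
apply. Discarding pair factors can only increase a weight, and $Y$
factorizes over sets at distance greater than $\sqrt3$. A loose vertex
interacts with at most twelve labels, so for $N\geq24$ and
$v\notin\Lambda$,
\begin{equation}
\label{insert}
Y(\Lambda\cup\{v\})\geq(N-12)e^{-4K}\,Y(\Lambda)
\geq\tfrac12\lambda\,Y(\Lambda).
\end{equation}

Describe the vertices of $\Delta_n$ by three non-negative integers with
sum $n$. Let the {\em core} $I_n$ consist of those whose three
coordinates are all at least 2, and put $Y_n=Y(I_n)$. At most $6n$
vertices of $\Delta_n$ lie outside the core, and
$0\leq n^2-2|I_n|\leq9n$. For $h\geq0$ we call the point $(K,h)$
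{\em stable} if
\begin{equation}
\label{stable}
e^{2h}\leq2\lambda\qquad\text{and}\qquad
Y_n\geq e^{2h|I_n|-7n}\quad\text{for all }n\geq1 .
\end{equation}
We assume stability in this subsection and the next. Section
\ref{sec:diagram} determines where it holds.

Let $w(\Gamma)$ be the contribution to $Y(W)$ of a nonempty pattern
$\Gamma$. It has at most $N^g\leq e^{4Kg}(2\lambda)^g$ labellings, and
each has at least six complete folds. Using (\ref{rule1}),
(\ref{rule2}), $2\lambda\geq1$ and $B\geq6$, we find
\begin{equation}
\label{weight}
w(\Gamma)\leq e^{-\frac23K(B+6)}(2\lambda)^{b-B/3}
\leq(2\lambda)^b\,N^{-1-B/6}.
\end{equation}

This bound gains nothing from the area of a facet. We deal with that
area by refilling each facet with cores. Let $S\subset\Lambda$ lie on
at most nine lattice lines, and let $W\subset\Lambda$. Cut each facet
surrounding a flat vertex of $W$ along these lines, which gives a
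bounded number of convex pieces. Horizontal cuts through the corners
divide each piece into at most three trapezoids. Each trapezoid
consists of at most one parallelogram and one equilateral triangle.

A parallelogram with sides $a\geq a'$ loses $a'$ from the sum of its
sides when two triangles of side $a'$ are removed. Repeating this
dissects it into triangles whose sides add up to at most $2(a+a')$.
Altogether the facets are dissected into lattice triangles of sides
$n_j$, with $\sum n_j\leq Cb$.

The cores of these triangles contain $\phi'\leq\phi$ vertices in all.
The remaining number $r=|W|-\phi'$ satisfies $b\leq r\leq Cb$. The
cores avoid $S$, and are more than $\sqrt3$ away from each other and
from $\Lambda\setminus W$. Apply (\ref{stable}) to each core, and
(\ref{insert}) to the other vertices of $W\setminus S$:
\[
Y(\Lambda\setminus S)\geq e^{2h\phi'-7\sum n_j}\,
(\lambda/2)^{r-|S\cap W|}\;Y\bigl(\Lambda\setminus(S\cup W)\bigr).
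\]
Stability also gives $(2\lambda)^be^{2h\phi}\leq(2\lambda)^re^{2h\phi'}$.
We arrive at the {\em filling inequality}
\begin{equation}
\label{fill}
(2\lambda)^b\,e^{2h\phi}\;Y\bigl(\Lambda\setminus(S\cup W)\bigr)
\leq C^b\,\lambda^{|S\cap W|}\;Y(\Lambda\setminus S).
\end{equation}

First take $S$ empty. In the ensemble $Y(\Lambda)$, a given one-cluster
pattern has probability at most
$w(\Gamma)Y(\Lambda\setminus W)/Y(\Lambda)$. By (\ref{bB}),
(\ref{weight}) and (\ref{fill}) this is at most $C^BN^{-1-B/6}$. We sum
over the patterns containing a vertex $v$. For $N$ above an absolute
threshold, and for every $\Lambda$,
\begin{equation}
\label{peierls}
{\rm Prob}(v\text{ is not loose})\leq\sum_{B\geq6}C^BN^{-1-B/6}
=O(N^{-2}).
\end{equation}

For general $S$, sort the configurations by the pattern $\Gamma$ of the
clusters that meet $S$. The vertices of $S\setminus W$ are loose, and
each contributes at most $\lambda$. With $w(\emptyset)=1$, and $N$
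again large,
\begin{align}
Y(\Lambda)&\leq\sum_\Gamma w(\Gamma)\,\lambda^{|S\setminus W|}\,
Y\bigl(\Lambda\setminus(S\cup W)\bigr)\nonumber\\
&\leq\lambda^{|S|}\Bigl(1+\sum_{B\geq6}C^BN^{-B/6}\Bigr)^{|S|}
Y(\Lambda\setminus S)\leq(2\lambda)^{|S|}\,Y(\Lambda\setminus S).
\label{cut}
\end{align}

\subsection{Free Boundaries}

We now compare $Y_L$ with the full partition function $Z_L(K,h)$ at a
stable point. Let $\Lambda$ be the set of all vertices of $\Delta_L$,
and let $S=\Lambda\setminus I_L$, which lies on six lattice lines.
Given a folding, let $\Gamma$ be the pattern of the clusters that meet
$S$. We enlarge its vertex set $W$ to include all of $S$. Boundary
vertices are counted in $b$, but not in $B$ or $\phi$.

The arguments of Section \ref{sec:clusters} now give $b\leq3B+O(L)$.
The facets still have total perimeter at most $6b$, so (\ref{fill})
remains valid. The non-flat vertices of $W$ form a connected set
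containing the boundary, so there are at most $C^b$ patterns with a
given $b$. All other clusters are internal and contribute nothing to
the projected area. Hence ${\cal A}\leq\frac23s+L$.

At most $6|S|$ classes contain a corner at a vertex of $S$, and their
labels can be chosen in $e^{O(L)}$ ways. Let $g$ and $g'$ count only
the other classes. Their strands do not reach the boundary, and a
boundary vertex has $p\leq6$ and $p'+s\leq6$. The proofs of the three
counting rules therefore apply unchanged.

For each of these $g$ classes decide whether its label is $1$, $2$, $3$
or greater. There are at most $4^b$ such decisions. Each fixes $s$ and
$g'$, and leaves at most $N^{g'}$ labellings. Put
$\ell=\ln(2\lambda)\geq2h$, so that $\ln N\leq4K+\ell$. The three rules
combine, with non-negative coefficients, to give
\begin{align}
g'\ln N-K\sum_W\varepsilon+\tfrac23hs
&\leq K\Bigl(4g'-\sum_W\varepsilon\Bigr)
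+2h\bigl(g'+\tfrac13s\bigr)+(\ell-2h)g'\nonumber\\
&\leq\ell b+2h\phi-\tfrac16B\ln N .
\end{align}
The rest of the sheet contributes at most $Y(\Lambda\setminus W)$.
Applying (\ref{fill}), we obtain
\[
Z_L(K,h)\leq e^{O(L)}\,Y_L\sum_\Gamma C^bN^{-B/6}
\leq e^{O(L)}\,Y_L\sum_{b\geq0}C^bN^{-b/18}.
\]
The last sum converges for $N$ above an absolute threshold.

In the other direction, (\ref{insert}) gives
$Y_L\leq e^{O(L)}Y(\Lambda)$. Each configuration contributing to
$Y(\Lambda)$ defines a different folding of $\Delta_L$, of no smaller
weight. So $Y(\Lambda)\leq Z_L(K,0)\leq Z_L(K,h)$, the last step by
convexity and symmetry in $h$. Therefore, {\em at every stable point},
\begin{equation}
\label{same}
F(K,h)=f(K)=\lim_{n\to\infty}n^{-2}\ln Y_n .
\end{equation}

\subsection{Phase Diagram}
\label{sec:diagram}

Both $\lambda$ and $Y_n$ are continuous and non-increasing in $K$. The
point $(0,0)$ is stable by (\ref{insert}), and stability requires
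$2\lambda\geq1$. The values of $K$ for which $(K,0)$ is stable thus
form a closed bounded interval. We call it $[0,K_c]$, and first study
$K$ in this interval.

To compute $f$, add the vertices of $I_n$ one at a time, row by row.
With $O(n)$ exceptions, a new vertex $v$ has three nearest and three
second neighbours in the set $\Lambda$ already present. Conditionally
on everything else, a loose vertex carries any specified label with
probability at most $1/(N-12)$. Together with (\ref{peierls}), this
shows that the six neighbours are loose and distinctly labelled with
probability $1-O(1/N)$.

In that event, the pair factors of a new loose vertex, summed over its
label, give $N-6+3e^{-2K/3}$. Otherwise they give a number between
$N-6$ and $N$. Configurations in which $v$ is not loose make up a
fraction $O(N^{-2})$ of $Y(\Lambda\cup\{v\})$. Hence
\[
\frac{Y(\Lambda\cup\{v\})}{Y(\Lambda)}
=e^{-4K}\bigl(N-6+3e^{-2K/3}\bigr)\bigl(1+O(N^{-2})\bigr).
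\]
For the exceptional vertices the ratio lies between $\lambda/2$ and
$2\lambda$. Since $|I_n|/n^2\to\frac12$, Eq.~(\ref{same}) proves the
expansion (\ref{expansion}). In particular, for large $N$,
\begin{equation}
\label{rough}
\tfrac12\lambda\leq e^{2f}\leq\tfrac32\lambda .
\end{equation}

The quantity $-\partial_K\ln Y_n$ is the mean of $\sum\varepsilon(v)$
plus $\frac23$ times the number of complete folds with both apexes in
$I_n$. For every $K$ it is at most $6|I_n|$. For $K\leq K_c$ the two
probability estimates just used show that it equals
$(4+O(1/N))|I_n|$. Integrating over $K$ and using (\ref{same}) proves
(\ref{latent}).

It remains to show that $K_c$, defined so far by stability, is the
point where $f$ reaches zero. We do this by improving the assumed bound
on $Y_n$. Apply (\ref{cut}) to $\Lambda=I_{2n}$, taking for $S$ the
vertices with a coordinate equal to $n-1$, $n$ or $n+1$. Then
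$|S|\leq9n$, and $\Lambda\setminus S$ consists of four non-interacting
copies of $I_n$. The numbers $y_n=\ln Y_n-|I_n|\ln\lambda$ therefore
satisfy
\[
y_{2n}\leq4y_n+9n\ln2 .
\]
By (\ref{same}) and (\ref{rough}), $y_n/n^2$ tends to
$\psi=f-\frac12\ln\lambda\geq-\frac12\ln2$. Iterating the doubling
inequality, and then using $0\leq n^2-2|I_n|\leq9n$, gives
\[
y_n\geq\psi n^2-\tfrac92n\ln2\geq2\psi|I_n|-9n\ln2 .
\]
As $9\ln2<7$, we have shown that
\begin{equation}
\label{improve}
Y_n\geq e^{2f(K)|I_n|-7n}\qquad\text{for all }n\geq1,\quad
0\leq K\leq K_c .
\end{equation}

Suppose that $f(K_c)>0$. Raising $K$ from $K_c$ by
$\eta\leq f(K_c)/3$ lowers $\ln Y_n$ by at most $6\eta|I_n|$. By
(\ref{improve}), $Y_n\geq e^{-7n}$ still holds for all $n$. By
(\ref{rough}) we have $\lambda\geq\frac23$ at $K_c$, so $2\lambda\geq1$
also persists when $\eta$ is small. Then $(K_c+\eta,0)$ is stable,
contrary to the definition of $K_c$.

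Thus $f(K_c)=0$. Since $f$ is non-negative and non-increasing, it
vanishes for all $K\geq K_c$. This completes the proof of (i). Putting
$K=0$ and $K=K_c$ in (\ref{expansion}) gives (\ref{values}), and with
it $K_c>0$. This completes (iii).

Finally, (\ref{rough}) and (\ref{improve}) say that the point
$(K,f(K))$ is itself stable for $K\leq K_c$. By (\ref{same}),
$F(K,f(K))=f(K)$. The same identity is trivial for $K>K_c$. As $F$ is
even and convex in $h$, it equals $f(K)$ throughout $|h|\leq f(K)$.
Outside that interval it grows at most at unit rate, because
$|{\cal A}|\leq L^2$. There $F\leq|h|$, and we already know that
$F\geq|h|$. This proves (ii).

\medskip

The phase diagram proposed for planar folding \cite{dfg2} is therefore
exact for $d\geq d_0$ and $K\geq0$. The magnetization vanishes for
$|h|<f(K)$ and equals $\pm1$ for $|h|>f(K)$. The first-order lines
$h=\pm f(K)$, $K<K_c$, and $h=0$, $K>K_c$, meet at the triple point
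$(K_c,0)$. In zero field the density of folded links is exactly zero
above $K_c$. The jump in $\langle\cos\theta\rangle$ is
$\frac43+O(1/d)$, which continues the trend of the cluster variation
values for $d=2$ and $d=3$.

The proof also describes the crumpled phase. By (\ref{triangle}),
triangles connected through plain links share the same ${\bf c}$ and
$\tau$, and so lie on one regular simplex. Every vertex that is not
enclosed by a cluster lies on the simplex of the exterior. A cluster
has diameter at most $b$, so counting the clusters that enclose a
vertex only inserts a factor $CB^2$ in the sum (\ref{peierls}). In the
ensemble $Y(\Lambda)$, each vertex thus lies on one fixed simplex of
unit side with probability $1-O(d^{-2})$. This holds for sheets of any
size, up to and including $K=K_c$.

Two limitations should be stated. We have not computed $d_0$, and the
constants above would make it very large. The order of the transition
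for $d=2$ and $d=3$ is not established by this argument. Also, the
folding angles remain discrete as $d$ grows, so there is no conflict
with the continuous transition predicted for continuum
membranes.\cite{pkn,dg} What the result shows is that raising the
embedding dimension without limit does not turn the folding transition
into a continuous one.

\end{document}
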